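\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\w}{\omega}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\BO}{\Omega_{\mathrm{Borel}}}
\newcommand{\BT}{\Tau_{\mathrm{Borel}}}
\newcommand{\NNup}{\w^{\uparrow\w}}
\newcommand{\NZ}{\mathbb{Z}^\w}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_{fin}}
\newcommand{\ufin}{\mathsf{U}_{fin}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sm}{\setminus}
\newcommand{\sbst}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\FU}{FU}
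\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Additivity and $\tau$-covers]
{The additivity problem for diagonalizations with $\tau$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming $\fp=\fc$, we construct two sets of reals which satisfy
$\sone(\Omega,\Omega)$ and $\sfin(\Omega,\Tau)$, even for countable Borel
covers, and whose union does not satisfy $\ufin(\Gamma,\Omega)$.
This is the strongest possible form, in the Scheepers diagram with
$\tau$-covers, of an example of Bartoszy\'nski, Shelah and Tsaban.
We determine which properties in that diagram are provably additive,
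solving a problem of Tsaban. We also obtain the original example from
weaker hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

Bartoszy\'nski, Shelah and Tsaban \cite{BST} proved that if $\cov(\cM)=\fc$,
then there are two sets of reals satisfying $\sone(\BO,\BO)$ whose union fails
the Scheepers property $\ufin(\Gamma,\Omega)$. This decided which of the
classical diagonalization properties are provably closed under finite unions.
They left open the same question for properties involving $\tau$-covers.
Tsaban \cite{OPIT} isolated the remaining cases: is any of
\begin{equation}\label{five}
\sone(\Tau,\Tau),\quad \sone(\Gamma,\Tau),\quad \sfin(\Tau,\Tau),\quad
\sfin(\Gamma,\Tau),\quad \ufin(\Gamma,\Tau),
\end{equation}
or any of their Borel versions, additive?

Our main result (Theorem \ref{main}) is that, if $\fp=\fc$, the two sets can be
made to satisfy $\sfin(\BO,\BT)$ as well. They then have every property in the
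diagram below which does not imply the Hurewicz property
$\ufin(\Gamma,\Gamma)$. Since the Hurewicz property is additive, no more is
possible. Moreover, one of the two sets may be replaced by an arbitrary
non-Hurewicz set given in advance. The hypothesis $\cov(\cM)=\fc$ does not
suffice for this result (Corollary \ref{sharp}). For the conclusion of
\cite{BST}, on the other hand, it is more than is needed: that conclusion holds,
for example, after adding $\aleph_1$ Cohen reals to any model
(Theorem \ref{cohen}).

The answer to Tsaban's question is as follows, for both open and Borel covers.
The first two properties in \eqref{five} are countably additive, and the
additivity of each of the last three is independent of ZFC.

\section{Preliminaries}

Sets of reals are subsets of the irrationals; we freely replace them by
homeomorphic copies in $2^\w$, $P(\w)$ or $\NZ$. Our notation for cardinal
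characteristics is that of \cite{BlassHBK}.

A \emph{cover} of $X$ is a countable family of proper subsets of $X$ with union
$X$. A cover $\cU$ is
\begin{enumerate}
\item an \emph{$\w$-cover} if every finite subset of $X$ lies in some member of
$\cU$;
\item a \emph{$\tau$-cover} if the sets $\{U\in\cU : x\in U\}$, $x\in X$, are
infinite and pairwise comparable under almost inclusion $\sbst^*$;
\item a \emph{$\gamma$-cover} if $\cU$ is infinite and all these sets are
cofinite in $\cU$.
\end{enumerate}
The classes of open covers of these types are denoted by $\Omega$, $\Tau$ and
$\Gamma$, and the class of all open covers by $\cO$. We have
$\Gamma\sbst\Tau\sbst\Omega\sbst\cO$. Each point belongs to infinitely many
members of an $\w$-cover. The subscript ``Borel'' indicates that Borel sets are
used instead of open sets, and the \emph{Borel version} of a property is
obtained by making this change in both arguments. The properties are these.
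\begin{description}
\item[$\sone(\cA,\cB)$] Whenever $\cU_n\in\cA$ for $n\in\w$, one can pick
$U_n\in\cU_n$ with $\{U_n : n\in\w\}\in\cB$.
\item[$\sfin(\cA,\cB)$] Whenever $\cU_n\in\cA$ for $n\in\w$, one can pick
finite, possibly empty, $\cV_n\sbst\cU_n$ with $\bigcup_n\cV_n\in\cB$.
\item[$\ufin(\cA,\cB)$] Whenever $\cU_n\in\cA$ for $n\in\w$ and no $\cU_n$ has a
finite subcover, one can pick finite, possibly empty, $\cV_n\sbst\cU_n$ with
$\{\bigcup\cV_n : n\in\w\}\in\cB$.
\end{description}
Each nontrivial property of this form is equivalent to one of the twenty-two in
the next diagram \cite{tautau, MST}. Here $\cA$ ranges over
$\Gamma,\Tau,\Omega$, arrows are implications, and enlarging $\cA$ strengthens
the property.
$$\xymatrix@R=14pt{
\ufin(\Gamma,\Gamma)\ar[r] & \ufin(\Gamma,\Tau)\ar[r] &
\ufin(\Gamma,\Omega)\ar[r] & \ufin(\Gamma,\cO)\\
& \sfin(\cA,\Tau)\ar[r]\ar[u] & \sfin(\cA,\Omega)\ar[u]\\
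\sone(\cA,\Gamma)\ar[r]\ar[uu] & \sone(\cA,\Tau)\ar[r]\ar[u] &
\sone(\cA,\Omega)\ar[r]\ar[u] & \sone(\cA,\cO)\ar[uu]
}$$

Let $\NNup$ be the set of nondecreasing functions in $\w^\w$, with the order
$\le^*$ of eventual domination. A subset of $\NNup$ is \emph{finitely
dominating} if the pointwise maxima of its finite subsets are cofinal in this
order. For an infinite $x\sbst\w$ put
$$\nu_x(n)=\min(x\sm n).$$
The map $x\mapsto\nu_x$ from $[\w]^\w$ to $\NNup$ is continuous.

\begin{theorem}[see \cite{BST, CBC}]\label{char}
Let $X$ be a set of reals.
\begin{enumerate}
\item $X\in\ufin(\Gamma,\Gamma)$ iff all continuous images of $X$ in $\NNup$ are
bounded. The Borel version is characterized in the same way by Borel images.
\item $X\in\ufin(\Gamma,\Omega)$ iff no continuous image of $X$ in $\NNup$ is
finitely dominating.
\end{enumerate}
\end{theorem}

We also use the following known facts. For (1) see \cite{coc2, CBC, tautau}.
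Proofs of (2) and (3) are collected in \cite{AddQuad}; the case of
$\sone(\Gamma,\Gamma)$ is due to Scheepers \cite{wqn}, and (3) builds on an
argument of Galvin and Miller \cite{GM}.

\begin{theorem}\label{known}
The following hold for open covers and for Borel covers.
\begin{enumerate}
\item $\sone(\cA,\Gamma)=\sfin(\cA,\Gamma)$ for $\cA\in\{\Gamma,\Tau\}$.
\item $\sone(\Gamma,\Gamma)$, $\sone(\Tau,\Gamma)$, $\ufin(\Gamma,\Gamma)$, and
the four properties in the last column of the diagram are countably additive.
\item Under the Continuum Hypothesis, $\sone(\Omega,\Gamma)$ and
$\sone(\Omega,\Tau)$ are not finitely additive.
\end{enumerate}
\end{theorem}

The first two properties in \eqref{five} can be dealt with quickly.
Mildenberger, Shelah and Tsaban \cite{MST} used two copies of a set to show that
$\sone(\Tau,\Tau)$ is additive only if it equals $\sone(\Tau,\Gamma)$. It
suffices to apply their idea to two halves of a single set.

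\begin{lemma}\label{positive}
For $\cA\in\{\Gamma,\Tau\}$, the property $\sone(\cA,\Tau)$ is equivalent to
$\sone(\cA,\Gamma)$, and is therefore countably additive. The same is true of
the Borel versions.
\end{lemma}
\begin{proof}
Let $X\in\sone(\cA,\Tau)$, and let $X=X_0\cup X_1$ be a partition into clopen
sets. Suppose that neither part satisfies $\sfin(\cA,\Gamma)$, and let
$\la\cU^i_n : n\in\w\ra$ witness this for $X_i$. After deleting finitely many
members from each cover, no set occurs in infinitely many of the covers. The
families $\{U\cup X_{1-i} : U\in\cU^i_n\}$ are covers of $X$ of type $\cA$, so
there are $U^i_n\in\cU^i_n$ such that
$\{U^i_n\cup X_{1-i} : i<2,\ n\in\w\}$ is a $\tau$-cover of $X$. The family
$\{U^i_n : n\in\w\}$ is infinite and is not a $\gamma$-cover of $X_i$, so some
$x_i\in X_i$ is outside infinitely many of its members. Then $x_0$ and $x_1$
violate the comparability required of a $\tau$-cover.

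By Theorem \ref{known}(1), it follows that all points of $X$ but at most one
have a clopen neighborhood satisfying $\sone(\cA,\Gamma)$. Thus $X$ is the union
of countably many such neighborhoods and at most one point, and
Theorem \ref{known}(2) applies. The Borel case has the same proof.
\end{proof}

For the other three properties, the closest earlier results are that
$X^2\in\sfin(\Gamma,\Tau)$ implies $X\in\ufin(\Gamma,\Gamma)$ \cite{MST}, and
that $\ufin(\Gamma,\Tau)$, if different from $\ufin(\Gamma,\Gamma)$, is not
closed under unions of $\mathfrak{s}$ sets \cite{comments}. We show next that
unions of two sets may already fail.

\section{Negative results}

\begin{theorem}\label{main}
Assume that $\fp=\fc$.
\begin{enumerate}
\item For every set of reals $Z\notin\ufin(\Gamma,\Gamma)$ there is a set of
reals $X\notin\ufin(\Gamma,\Gamma)$, satisfying $\sone(\BO,\BO)$ and
$\sfin(\BO,\BT)$, such that $X\cup Z\notin\ufin(\Gamma,\Omega)$.
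\item There are sets of reals $X_1,X_2$, both satisfying $\sone(\BO,\BO)$ and
$\sfin(\BO,\BT)$, such that $X_1\cup X_2\notin\ufin(\Gamma,\Omega)$.
\end{enumerate}
\end{theorem}
\begin{proof}
To get (2), apply (1) to the set of all irrationals to obtain $X_1$, and then to
$X_1$ to obtain $X_2$. We prove (1).

The set $X$ will be a $\sbst^*$-chain in $[\w]^\w$. To produce $\tau$-covers we
have to control which of the selected sets omit a point, and not only which
contain it. For this we use a decreasing sequence of block sequences, as in the
construction of ordered-union ultrafilters \cite{Blass87}.

A \emph{block sequence} is a sequence $a=\la a_n : n\in\w\ra$ of nonempty finite
subsets of $\w$ with $\max a_n<\min a_{n+1}$. Let
$a/n=\la a_n,a_{n+1},\dots\ra$ and $\bigcup a=\bigcup_n a_n$. Let $\FU(a)$ be
the set of nonempty unions of finitely many blocks of $a$, let $[a]$ be the set
of unions of infinitely many blocks, and let $[a]^*$ be the closure of $[a]$
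under finite modifications. Write $b\le a$ if all blocks of $b$ are in $\FU(a)$,
and $b\le^* a$ if $b/n\le a$ for some $n$. In the latter case
$[b]^*\sbst[a]^*$.

The hypothesis on $\fp$ is used through the following standard lemma; its second
part goes back to \cite{GM}.

\begin{lemma}\label{small}
\
\begin{enumerate}
\item Every $\le^*$-decreasing sequence of block sequences of length less than
$\fp$ has a $\le^*$-lower bound.
\item Let $|H|<\fp$, and let $\cU_n$, $n\in\w$, be countable families such that
every finite subset of $H$ is contained in a member of each $\cU_n$. Then there
are $U_n\in\cU_n$ such that each point of $H$ is in all but finitely many $U_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If the sequence is $\la a^\beta : \beta<\lambda\ra$, then all finite
intersections of the sets $\FU(a^\beta/n)$ are infinite. Take an infinite
pseudo-intersection of these sets. The minima of its members tend to infinity,
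so it contains a block sequence, which is as required.

(2) For finite $F\sbst H$ and $m\in\w$, consider the set of all finite sequences
$\sigma$ of length at least $m$ with $F\sbst\sigma(n)\in\cU_n$ for all
$n<|\sigma|$. In an infinite pseudo-intersection of these sets choose distinct
$\sigma_n$ with $|\sigma_n|>n$, and put $U_n=\sigma_n(n)$.
\end{proof}

Block sequences form a closed subset of the countable power of the discrete
space $[\w]^{<\w}$. Call $b$ \emph{homogeneous} for a set $\cX$ if
$\{c : c\le b\}$ is contained in $\cX$ or disjoint from $\cX$. Milliken's
theorem \cite{Milliken} says that for every Borel $\cX$ and every $a$, some
$b\le a$ is homogeneous for $\cX$.

\begin{lemma}\label{fusion}
Let $\cX_{j,s}$, for $j\in\w$ and $s\in[\w]^{<\w}$, be Borel sets of block
sequences. For every $a$ there is $b\le a$ such that $b/(n+1)$ is homogeneous
for $\cX_{j,s}$ whenever $j\le n$ and $s\sbst[0,\max b_n]$.
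\end{lemma}
\begin{proof}
Put $a^0=a$. Given $a^n$, let $b_n$ be its first block, and take
$a^{n+1}\le a^n/1$ homogeneous for the finitely many relevant sets. Then
$b/(n+1)\le a^{n+1}$.
\end{proof}

Say that $b$ \emph{reads} a set $U\sbst P(\w)$ if, for all large enough $n$ and
all $s\sbst[0,\max b_n]$, the set $\{s\cup y : y\in[b/(n+1)]\}$ is contained in
$U$ or disjoint from $U$. Given Borel sets $U_j$, $j\in\w$, and a block sequence
$a$, some $b\le a$ reads all $U_j$: apply Lemma \ref{fusion} to
$\cX_{j,s}=\{c : s\cup\bigcup c\in U_j\}$.

The next lemma is the main step.

\begin{lemma}\label{key}
Suppose that $b$ reads each of the sets $U_n$, $n\in\w$, and that every finite
modification of $t=\bigcup b$ belongs to all but finitely many $U_n$. Then there
are $e\le b$ and $i_0<i_1<\cdots$ such that for every $x\in[e]^*$, the set
$\{j : x\in U_{i_j}\}$ is either cofinite or almost equal to
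$\{j : e_j\sbst x\}$.
\end{lemma}
\begin{proof}
Choose increasing sequences $\la m_k : k\in\w\ra$ and $\la n_k : k\in\w\ra$,
with each $m_k$ of the form $\max b_n+1$, such that:
\begin{enumerate}
\item[(a)] $s\cup(t\sm m_k)\in U_{n_k}$ for all $s\sbst m_k$;
\item[(b)] for each $s\sbst m_{k+1}$, the statement $s\cup y\in U_{n_k}$ has the
same truth value $\chi_k(s)\in\{0,1\}$ for all $y\in[b]$ with
$\min y\ge m_{k+1}$.
\end{enumerate}
Given $m_k$, the assumption on $t$ provides $n_k$, and then $m_{k+1}$ exists
because $b$ reads $U_{n_k}$. Let $c_k=t\cap[m_k,m_{k+1})$, an element of
$\FU(b)$. By (a),
\begin{equation}\label{full}
\chi_k(s\cup c_k)=1\quad\text{for all }s\sbst m_k.
\end{equation}
Each finite $s$ is in the domain of almost all $\chi_k$. By compactness, a
subsequence of the functions $\chi_k$ converges pointwise to some
$\chi:[\w]^{<\w}\to\{0,1\}$. Thinning it out, we obtain an infinite $K\sbst\w$
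such that
\begin{equation}\label{limit}
\chi_k(s)=\chi(s)\quad\text{whenever $k'<k$ are in $K$ and }s\sbst m_{k'+1}.
\end{equation}
Apply Lemma \ref{fusion} to $\la c_k : k\in K\ra$ and the clopen sets
$\cX_{j,s}=\{a : \chi(s\cup a_0)=1\}$. We get $e\le\la c_k : k\in K\ra$ such
that, for all $n$ and all $s\sbst[0,\max e_n]$, the function
$u\mapsto\chi(s\cup u)$ is constant on $\FU(e/(n+1))$. Let $k_j$ be the least
$k\in K$ with $c_k\sbst e_j$, and put $i_j=n_{k_j}$.

Fix $x\in[e]^*$. For some $n$ we can write $x=s\cup y$ with
$s\sbst[0,\max e_n]$ and $y\in[e/(n+1)]$. Let $\varepsilon$ be the constant
value of $\chi(s\cup u)$ for $u\in\FU(e/(n+1))$. Consider any $j$ such that
$e_j$ lies above the first block of $e$ contained in $y$, and let $k=k_j$. Then
$x\cap m_k=s\cup u$ for some $u\in\FU(e/(n+1))$. Also $s\cup u\sbst m_{k'+1}$,
where $k'<k$ is the largest element of $K$ with $c_{k'}\sbst e_{j-1}$. Since
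$x\sm m_{k+1}\in[b]$, (b) gives
$$x\in U_{i_j}\iff\chi_k(x\cap m_{k+1})=1.$$
If $e_j\sbst x$, then $x\cap m_{k+1}=s\cup u\cup c_k$, so $x\in U_{i_j}$ by
\eqref{full}. Otherwise $x\cap e_j=\emptyset$ and $x\cap m_{k+1}=s\cup u$, so by
\eqref{limit} we have $x\in U_{i_j}$ iff $\varepsilon=1$. Thus the first
alternative of the lemma holds if $\varepsilon=1$, and the second if
$\varepsilon=0$.
\end{proof}

The last lemma takes care of the union.

\begin{lemma}\label{dominate}
Let $Y\sbst\NNup$ be unbounded, let $g\in\NNup$, and let $e$ be a block
sequence. There are $f\in Y$ and $a\le e$ such that every infinite
$x\sbst\bigcup a$ satisfies $g\le\max\{f,\nu_x\}$ and $\nu_x\not\le^* g$.
\end{lemma}
\begin{proof}
We may assume that $g(n)>n$ for all $n$. The numbers
$l_k=\min\{n : g(n)>\min e_k\}$ tend to infinity. There is $f\in Y$ such that
$f(l_k)\ge g(\max e_k)$ for all $k$ in some infinite set $K$. Indeed, otherwise
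$Y$ would be bounded by the function $n\mapsto g(\max e_{k(n)})$, where
$k(n)=\min\{k : l_k\ge n\}$. Shrink $K$ so that $\min e_k>g(\max e_{k'}+1)$
whenever $k'<k$ are in $K$, and let $a=\la e_k : k\in K\ra$.

Let $x\sbst\bigcup a$ be infinite. Then $\nu_x$ exceeds $g$ at $\max e_k+1$ for
all $k\in K$. If $\nu_x(n)<g(n)$, take $k\in K$ with $\nu_x(n)\in e_k$. We have
$l_k\le n\le\max e_k$, and so $f(n)\ge f(l_k)\ge g(\max e_k)\ge g(n)$.
\end{proof}

We now construct $X$. Partition the irrationals into two nonempty clopen sets
$O$ and $O'$. By Theorem \ref{known}(2) we may assume that
$Z\cap O\notin\ufin(\Gamma,\Gamma)$. Fix a continuous map
$\varphi:Z\cap O\to\NNup$ with unbounded image $Y$, and identify $O'$ with
$[\w]^\w$ by a homeomorphism.

Let $\NNup=\{g_\alpha : \alpha<\fc\}$, and list all sequences of countable
families of Borel subsets of $P(\w)$ as $\la\cU^\alpha_n : n\in\w\ra$,
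$\alpha<\fc$. By recursion on $\alpha<\fc$ we choose block sequences
$a^\alpha\le e^\alpha\le b^\alpha$, with $b^\alpha\le^* a^\beta$ for all
$\beta<\alpha$.

At stage $\alpha$, use Lemmas \ref{small}(1) and \ref{fusion} to find $b^\alpha$
which is $\le^*$-below all earlier $a^\beta$ and reads every member of
$\bigcup_n\cU^\alpha_n$. Let $H_\alpha$ consist of all finite modifications of
the sets $\bigcup b^\beta$, $\beta\le\alpha$. Then $|H_\alpha|<\fp$. Call
$\alpha$ \emph{active} if every finite subset of $H_\alpha$ is contained in a
member of each $\cU^\alpha_n$. If $\alpha$ is active, Lemma \ref{small}(2) gives
$U^\alpha_n\in\cU^\alpha_n$ such that each point of $H_\alpha$ is in almost all
$U^\alpha_n$. Apply Lemma \ref{key} to $b^\alpha$ and these sets to obtain
$e^\alpha$ and $\la i^\alpha_j : j\in\w\ra$. If $\alpha$ is not active, let
$e^\alpha=b^\alpha$. Finally, apply Lemma \ref{dominate} to $Y$, $g_\alpha$ and
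$e^\alpha$ to obtain $f_\alpha\in Y$ and $a^\alpha$.

Put $X=\bigcup_{\alpha<\fc}H_\alpha$. Any two elements of $X$ are
$\sbst^*$-comparable, and $X\sm H_\alpha\sbst[e^\alpha]^*$ for all $\alpha$.

Suppose that a sequence of Borel $\w$-covers of $X$ is given. It is the trace on
$X$ of $\la\cU^\alpha_n : n\in\w\ra$ for some $\alpha$, and this $\alpha$ is
active. Let $V_j=X\cap U^\alpha_{i^\alpha_j}$, and $A_x=\{j : x\in V_j\}$ for
$x\in X$. If $x\in H_\alpha$, then $A_x$ is cofinite. If $x\notin H_\alpha$,
then $A_x$ is cofinite or almost equal to the infinite set
$\{j : e^\alpha_j\sbst x\}$. As $X$ is a $\sbst^*$-chain, the sets $A_x$ form a
$\sbst^*$-chain of infinite sets. In particular $\{V_j : j\in\w\}$ is an
$\w$-cover of $X$, so each point lies in infinitely many distinct $V_j$. Hence
$\{V_j : j\in\w\}$ is a $\tau$-cover of $X$, and this selection witnesses
$\sfin(\BO,\BT)$. The larger selection $\{X\cap U^\alpha_n : n\in\w\}$ witnesses
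$\sone(\BO,\BO)$.

For each $\alpha$, the set $x=\bigcup b^{\alpha+1}\cap\bigcup a^\alpha$ is in
$X$, and satisfies $g_\alpha\le\max\{f_\alpha,\nu_x\}$ and
$\nu_x\not\le^* g_\alpha$. Thus $\{\nu_x : x\in X\}$ is unbounded, and its union
with $Y$ is finitely dominating. The map which equals $\varphi$ on $Z\cap O$ and
sends $x\in O'$ to $\nu_x$ is continuous on $X\cup Z$. By Theorem \ref{char},
$X\notin\ufin(\Gamma,\Gamma)$ and $X\cup Z\notin\ufin(\Gamma,\Omega)$.
\end{proof}

The assumption on $Z$ is necessary. Adding a bounded set to a set which is not
finitely dominating does not make it finitely dominating, so by
Theorem \ref{char} the union of a Hurewicz set and a Scheepers set is Scheepers.

\begin{corollary}\label{classification}
Exactly nine of the twenty-two properties in the diagram are provably finitely
additive: $\sone(\cA,\cB)$ for $\cA,\cB\in\{\Gamma,\Tau\}$,
$\ufin(\Gamma,\Gamma)$, and the four properties in the last column. These nine
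are countably additive, and under the Continuum Hypothesis none of the others is
finitely additive. The same holds for the Borel versions.
\end{corollary}
\begin{proof}
Theorem \ref{known} and Lemma \ref{positive} cover the nine properties, as well
as $\sone(\Omega,\Gamma)$ and $\sone(\Omega,\Tau)$. Each of the remaining
eleven, in either version, follows from $\sone(\BO,\BO)$ or from
$\sfin(\BO,\BT)$, and implies $\ufin(\Gamma,\Omega)$. Apply
Theorem \ref{main}(2).
\end{proof}

If $\tau$-covers are not required, much less than $\fp=\fc$ is needed. Below, a
\emph{model} is a transitive model of a large enough finite part of ZFC. A point
of a Polish space coded in a model $M$ is \emph{Cohen over $M$} if it avoids all
meager Borel sets coded in $M$.

\begin{definition}
A \emph{Cohen chain} is a sequence of models $\la M_\xi : \xi<\delta\ra$, with
$\delta$ a limit ordinal, such that the sets $M_\xi\cap\w^\w$ increase with
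$\xi$ and each $M_{\xi+1}$ contains a Cohen real over $M_\xi$. It is
\emph{exhaustive} if every real belongs to some $M_\xi$.
\end{definition}

If $\cov(\cM)=\fc$, an exhaustive Cohen chain is obtained by collapsing a
suitable increasing sequence of elementary submodels of sizes $|\xi|+\aleph_0$,
$\xi<\fc$. So the next theorem includes the one in \cite{BST}. There is also an
exhaustive Cohen chain after every finite support iteration of nontrivial ccc
forcings whose length has uncountable cofinality, since such iterations add
Cohen reals at limit stages. This applies to the addition of $\aleph_1$ Cohen
reals to an arbitrary model, and to the Blass--Shelah models of
$\mathfrak{u}<\fd$ \cite{BS}.

\begin{theorem}\label{cohen}
Assume that either
\begin{enumerate}
\item[(a)] there is an exhaustive Cohen chain, or
\item[(b)] $\cov(\cM)=\cof(\cM)$ and this cardinal is regular.
\end{enumerate}
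Then there are $X_1,X_2\in\sone(\BO,\BO)$ with
$X_1\cup X_2\notin\ufin(\Gamma,\Omega)$.
\end{theorem}
\begin{proof}
Fix a Cohen chain $\la M_\xi : \xi<\delta\ra$ whose reals form a dominating
family, and such that every meager subset of a finite power of $\NZ$ is
contained in a meager Borel set coded in some $M_\xi$. In case (a) take an
exhaustive chain. In case (b) use elementary submodels to build such a chain
with $\delta=\cov(\cM)$ and $|M_\xi|<\delta$; recall that $\fd\le\cof(\cM)$.

Let $c_\xi$, coded in $M_{\xi+1}$, be Cohen over $M_\xi$ in the Polish space of
continuous maps from $2^\w$ to $\NZ$. For a dense open $O\sbst(\NZ)^k$ and
$m\in\w$, the maps $c$ such that $(c(z_1),\dots,c(z_k))\in O$ whenever the
restrictions $z_i\restriction m$ are distinct form a dense open set. (This is
the usual argument for Mycielski's theorem \cite{Myc}.) Hence
$(c_\xi(z_1),\dots,c_\xi(z_k))$ is Cohen over $M_\xi$ for all distinct
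$z_1,\dots,z_k$. Fix a recursive injection
$\iota:\NZ\times\mathbb{Z}^{<\w}\to2^\w$. For $f\in\NZ\cap M_\xi$ and
$s\in\mathbb{Z}^{<\w}$, let
$$x^1_{\xi,f,s}=s^\frown c_\xi(\iota(f,s)),\qquad
x^2_{\xi,f,s}=f-x^1_{\xi,f,s}.$$
Let $X_i$ be the set of all points $x^i_{\xi,f,s}$. As in \cite{BST}, the sum
$X_1+X_2$ is dominating. Therefore the continuous map sending $x$ to the
function $n\mapsto2\max_{m\le n}|x(m)|$ has a finitely dominating image on
$X_1\cup X_2$, and $X_1\cup X_2\notin\ufin(\Gamma,\Omega)$.

Fix $i$ and write $X=X_i$. Let $X^\xi$ be the set of points $x^i_{\xi,f,s}$ with
first index $\xi$, and define $X^{<\xi}$ and $X^{\ge\xi}$ accordingly. Each
$X^\xi$ is dense in $\NZ$ and contained in $M_{\xi+1}$, and every tuple of
distinct points of $X^\xi$ is Cohen over $M_\xi$. By the Kuratowski--Ulam
theorem and induction on the number of levels involved, every tuple of distinct
points of $X^{\ge\xi}$ is Cohen over $M_\xi$. By the choice of the chain, it
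follows that $X^k$ is nonmeager in every nonempty open subset of $(\NZ)^k$.

Let $\cU_n$, $n\in\w$, be countable families of Borel subsets of $\NZ$ whose
traces on $X$ are $\w$-covers. We claim that for each $\xi<\delta$ there are
$\eta\in(\xi,\delta)$ and $U_n\in\cU_n$ such that every finite subset of
$X^{<\xi}\cup X^{\ge\eta}$ is contained in some $U_n$.

Consider a finite $F\sbst X^{<\xi}$, a number $k\ge1$, and a nonempty basic open
$O\sbst(\NZ)^k$. For every $n$, the sets $U^k$ with $F\sbst U\in\cU_n$ cover
$X^k$, so one of them is nonmeager in $O$. Thus, in the product of the discrete
spaces $\cU_n$, the set
$$\{\la U_n : n\in\w\ra : \text{for some $n$, $F\sbst U_n$ and
$(U_n)^k\cap O$ is nonmeager}\}$$
is open and dense. Some sequence $\la U_n : n\in\w\ra$ belongs to all these
sets: in case (a) they are all coded in one model of the chain, and in case (b)
there are fewer than $\cov(\cM)$ of them. Then the sets
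$$G_{F,k}=\bigcup\{(U_n)^k : F\sbst U_n\}$$
are comeager. There is $\eta>\xi$ such that each $G_{F,k}$ contains a comeager
Borel set coded in $M_\eta$, by exhaustiveness in case (a) and by regularity in
case (b). So $G_{F,k}$ contains all $k$-tuples of distinct points of
$X^{\ge\eta}$, which proves the claim.

Now split the given sequence of covers into infinitely many infinite
subsequences. Let $\xi_0=0$, and apply the claim to $\xi_m$ and the $m$-th
subsequence to get $\xi_{m+1}$ and a selection. Every finite subset of $X$ is
contained in $X^{<\xi_m}\cup X^{\ge\xi_{m+1}}$ for some $m$. Hence the
selections together form an $\w$-cover of $X$.
\end{proof}

\section{Consistency results}

Zdomskyy \cite{Zd} proved that $\ufin(\Gamma,\Tau)$ is consistently equivalent
to the Hurewicz property. We include the short argument, in the form needed for
Borel covers and for comparing hypotheses. A \emph{tower} is a well-ordered
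$\sbst^*$-decreasing sequence in $[\w]^\w$ with no infinite pseudo-intersection.

\begin{theorem}[essentially \cite{Zd}]\label{towers}
If there is no tower of regular length at least $\fb$, then
$\ufin(\Gamma,\Tau)=\ufin(\Gamma,\Gamma)$, and likewise for the Borel versions.
\end{theorem}
\begin{proof}
Suppose that $X\in\ufin(\Gamma,\Tau)$ and that $x\mapsto f_x\in\NNup$ is a
continuous map on $X$ with unbounded image. For all large $n$, the sets
$\{x : f_x(n)<m\}$, $m\in\w$, form a $\gamma$-cover without a finite subcover.
So there are $h\in\w^\w$ and $I\sbst\w$ such that the sets
$\{x : f_x(n)<h(n)\}$, $n\in I$, list a $\tau$-cover without repetitions. Then
the sets $A_x=\{n\in I : f_x(n)<h(n)\}$ form a $\sbst^*$-chain of infinite sets.
If $A\sbst^* A_x$ is infinite, then $f_x\le f_x\circ\nu_A\le^* h\circ\nu_A$.
Hence the chain has no infinite pseudo-intersection and no coinitial subset of
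size less than $\fb$. A shortest coinitial decreasing sequence in it is a tower
of regular length at least $\fb$. For the Borel version use Borel maps.
\end{proof}

There is no tower of length $\w_2$ in the Hechler model, where
$\add(\cM)=\fc=\aleph_2$ \cite{BD}, nor in Dordal's model of
$\fh=\fc=\aleph_2$ \cite{Dordal}. In both models $\fb=\aleph_2$, and we obtain
the following.

\begin{corollary}\label{sharp}
It is consistent with $\add(\cM)=\fc$, and also with $\fh=\fc$, that
$\ufin(\Gamma,\Tau)$ and its Borel version are countably additive. In
particular, Theorem \ref{main} cannot be proved with $\cov(\cM)$, $\add(\cM)$ or
$\fh$ in place of $\fp$.
\end{corollary}

It remains to treat the two $\sfin$ properties in \eqref{five}. The
\emph{Mathias model} is the extension of a model of the Continuum Hypothesis by
the countable support iteration $\mathbb{P}$ of Mathias forcing of length
$\w_2$. We use two standard facts \cite{BJ}. First, Mathias forcing has pure
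decision: a name with finitely many possible values can be decided without
extending the stem. Second, its countable support iterations have the Laver
property: if $f$ is in the extension and $f(n)\in K_n$ for a ground model
sequence of finite sets $K_n$, then there is a ground model sequence of sets
$S_n\sbst K_n$ with $|S_n|\le2^n$ and $f(n)\in S_n$ for all $n$.

\begin{theorem}\label{mathias}
In the Mathias model, each of $\sfin(\Tau,\Tau)$, $\sfin(\Gamma,\Tau)$, and
their Borel versions holds exactly for the sets of reals of size at most
$\aleph_1$. In particular, these properties are countably additive there.
\end{theorem}
\begin{proof}
The strongest of the four properties, $\sfin(\BT,\BT)$, holds for all sets of
size less than $\min\{\fb,\mathfrak{s}\}$ \cite{MST}, and this cardinal is
$\aleph_2$ in the Mathias model. We show that the weakest,
$\sfin(\Gamma,\Tau)$, holds for no larger set.

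An \emph{array} is a family $\cD=\la D_{n,m} : n\le m<\w\ra$ of clopen subsets
of $2^\w$ such that, for each $n$, the sets $D_{n,m}$ are pairwise disjoint. A
set of pairs $(n,m)$ with $n\le m$ is \emph{wide} if it is infinite and contains
only finitely many pairs with any given first coordinate. For wide $P$ and $Q$,
a point $x$ \emph{obeys} $(\cD,P,Q)$ if either $x\in D_{n,m}$ for only finitely
many $(n,m)\in P$, or $x\in D_{n,m}$ for all but finitely many $(n,m)\in Q$.

\begin{lemma}\label{obey}
If $X\sbst2^\w$ satisfies $\sfin(\Gamma,\Tau)$, then for every array $\cD$ there
are wide $P$ and $Q$ such that all points of $X$ obey $(\cD,P,Q)$.
\end{lemma}
\begin{proof}
If for infinitely many $n$ some $D_{n,m}$ is disjoint from $X$, let $P=Q$ be a
wide set of such pairs. Otherwise, $\{X\sm D_{n,m} : m\ge n\}$ is a
$\gamma$-cover of $X$ for all large $n$. Hence there is a wide $R$ such that the
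sets $X\sm D_{n,m}$, $(n,m)\in R$, list a $\tau$-cover without repetitions. The
sets $R_x=\{(n,m)\in R : x\in D_{n,m}\}$, $x\in X$, form a $\sbst^*$-chain and
have infinite complements in $R$. If they are all finite, take $P=Q=R$. If some
$R_y$ is infinite, take $P=R\sm R_y$ and $Q=R_y$.
\end{proof}

The approximation of a new real by finite sets in the next proof follows Laver
\cite{Laver}. Miller and Tsaban \cite{MT} used that method in showing that
$\sone(\Gamma,\Gamma)$ sets have size at most $\aleph_1$ in the Laver model.

\begin{lemma}\label{newreal}
Suppose that wide sets $P_\cD$ and $Q_\cD$ are assigned, in the ground model, to
each array $\cD$. Then $\mathbb{P}$ forces that every $x\in2^\w$ which obeys all
the triples $(\cD,P_\cD,Q_\cD)$ is in the ground model.
\end{lemma}
\begin{proof}
Let $p$ force that $\dot x\in2^\w$ is new. We find an array $\cD$ and an
extension of $p$ forcing that $\dot x$ does not obey $(\cD,P_\cD,Q_\cD)$.

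Let $\dot\ell\sbst\w$ name the first Mathias real. By the Laver property of the
rest of the iteration, there are a condition $(\la s_0,A\ra,\dot q)\le p$ and
names $\dot S(k)$, depending only on the first coordinate, such that this
condition forces, for all $k\in\dot\ell$,
$$\dot x\restriction k\in\dot S(k)\sbst\{0,1\}^k\quad\text{and}\quad
|\dot S(k)|\le2^{|\dot\ell\cap k|}.$$
By pure decision and fusion, we may assume that for every finite $s\sbst A$ and
every $k\in A$ above $s$, the condition $\la s_0\cup s\cup\{k\},A\sm(k+1)\ra$
decides $\dot S(k)$, say as $S_{s,k}$.

Fix a nonprincipal ultrafilter on $A$. For fixed $s$, the sets $S_{s,k}$ are
nonempty and have bounded size. List each of them, with repetitions, in a common
finite length, and take limits along the ultrafilter. This gives a finite
$L_s\sbst2^\w$ such that, for every $r$, the following holds for all $k$ in some
member of the ultrafilter: $k\ge r$, and every element of $S_{s,k}$ agrees below
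$r$ with a point of $L_s$. We can therefore choose recursively $k_0<k_1<\cdots$
in $A$ and $r_0<r_1<\cdots$ such that, with
$$E_n=\bigcup\{L_s : s\sbst\{k_0,\dots,k_{n-1}\}\},$$
the following hold:
\begin{enumerate}
\item[(a)] distinct points of $E_m$ differ below $r_m$;
\item[(b)] $k_m\ge r_m$, and if $n\le m$ and $s\sbst\{k_0,\dots,k_{n-1}\}$, then
every element of $S_{s,k_m}$ agrees below $r_m$ with a point of $E_n$.
\end{enumerate}
Here $r_m$ is chosen before $k_m$. The sets $E_n$ are finite and increase with
$n$. Let $N(E,r)$ be the set of points of $2^\w$ which agree below $r$ with some
point of $E$, and define an array $\cD$ by
$$D_{n,m}=N(E_n,r_m)\sm N(E_n,r_{m+1}).$$
As $P_\cD$ and $Q_\cD$ are wide, there is an infinite $B\sbst\w$ such that for
all $l<l'$ in $B$:
\begin{enumerate}
\item[(c)] there is $(n,m)\in Q_\cD$ with $l<n\le m<l'$;
\item[(d)] there is $n>l$ with $(n,l')\in P_\cD$.
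\end{enumerate}

Pass to a generic extension below $(\la s_0,\{k_m : m\in B\}\ra,\dot q)$. Write
$\ell=s_0\cup\{k_{l_i} : i\in\w\}$, where $l_0<l_1<\cdots$ are in $B$. By (b),
for each $i\ge1$ some $u_i\in E_{l_{i-1}+1}$ agrees with $x$ below $r_{l_i}$.

If $l_{i-1}<n\le m<l_i$, then $u_i$ shows that $x\in N(E_n,r_{m+1})$, and so
$x\notin D_{n,m}$. By (c), this happens for infinitely many $(n,m)\in Q_\cD$.

The ground model points $u_i$ converge to the new point $x$, so $u_i\ne u_{i+1}$
for infinitely many $i$. For such an $i$ let $m=l_i$, and use (d) to find
$n>l_{i-1}$ with $(n,m)\in P_\cD$. The point $u_i$ shows that $x\in N(E_n,r_m)$.
Suppose that some $u\in E_n$ agrees with $x$ below $r_{m+1}$. Then $u=u_i$ by
(a) for $m$, and $u=u_{i+1}$ by (a) for $m+1$, which is impossible. Hence
$x\in D_{n,m}$. This happens for infinitely many $(n,m)\in P_\cD$, so $x$ does
not obey $(\cD,P_\cD,Q_\cD)$.
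\end{proof}

Let $X\sbst2^\w$ satisfy $\sfin(\Gamma,\Tau)$ in the Mathias model $V[G]$.
Using Lemma \ref{obey}, assign sets $P_\cD,Q_\cD$ to each array $\cD$. Arrays
and wide sets are coded by reals. The iteration is $\aleph_2$-cc, its proper
initial segments preserve the Continuum Hypothesis, and no real first appears at
a stage of uncountable cofinality. So the usual closure argument gives
$\alpha<\w_2$ such that the restriction of the assignment to the arrays in
$V[G_\alpha]$ belongs to $V[G_\alpha]$. Since $V[G]$ is an extension of
$V[G_\alpha]$ by the Mathias iteration as defined there, Lemma \ref{newreal}
shows that $X\sbst V[G_\alpha]$. Thus $|X|\le\aleph_1$.
\end{proof}

Combining Theorem \ref{main}, Corollary \ref{sharp} and Theorem \ref{mathias},
we have the following.

\begin{corollary}
For each of $\sfin(\Tau,\Tau)$, $\sfin(\Gamma,\Tau)$, $\ufin(\Gamma,\Tau)$, and
their Borel versions, both finite and countable additivity are independent of
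ZFC.
\end{corollary}

\begin{rem}
1. For open covers, the hypothesis of \cite{BST} had been relaxed before.
Szewczak, Tsaban and Zdomskyy \cite{STZ} obtained two $\sfin(\Omega,\Omega)$
sets with a non-Scheepers union when $\fd\le\mathfrak{r}$ and $\fd$ is regular.
They also gave a version for $\sone(\Omega,\Omega)$, and treated the
Blass--Shelah models by a forcing argument. Under hypothesis (b) of
Theorem \ref{cohen}, Szewczak and Wi\'sniewski \cite{SW} found Luzin-type
examples satisfying $\sone(\Omega,\Omega)$. Theorem \ref{cohen} gives examples
for Borel covers, and its hypothesis (a) requires neither $\fd\le\mathfrak{r}$
nor the regularity of $\fd$.\\
2. Some hypothesis is needed in Theorem \ref{cohen}, since near coherence of
filters makes $\ufin(\Gamma,\Omega)$ additive \cite{BST}. We have not been able
to remove the regularity assumption from (b), or from the first result of
\cite{STZ} quoted above.
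\end{rem}

\end{document}
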